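\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Suslin c.c.c.\ forcing without dominating reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Suslin c.c.c.\ posets which add no dominating reals:
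they are those in which the predense subsets of any countable set of
conditions form a $G_\delta$ set. It follows that finite support products
and iterations of such posets add no dominating reals either. We also show
that such a poset need not be $\sigma$-Fr\'echet-linked.
\end{abstract}

\maketitle

\section{Introduction}

A poset $\IP$ is called \emph{Suslin} if its set of conditions, its order,
and its incompatibility relation are analytic subsets of Polish spaces
\cite{JS88}. For Suslin c.c.c.\ posets the effect of adding unbounded reals
is well understood. If $\IP$ adds an unbounded real, then it adds a Cohen
real \cite{Sh94}, and otherwise its completion is a Maharam algebra
\cite{FZ04}. The next dividing line is whether $\IP$ \emph{adds a dominating
real}, i.e., whether some condition forces that there is $f\in\w^\w$ with
$x\leq^* f$ for all ground model $x\in\w^\w$. Here $\leq^*$ is eventual
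dominance. We solve the problem of describing the Suslin c.c.c.\ posets which
add no such real, and decide whether their products can add one. To our
knowledge, answers were available only for special classes of posets.

For a sequence $\vec a=\la a_i\colon i\in\w\ra$ of conditions put
\[ \Pre(\vec a)=\{D\subset\w\colon \{a_i\colon i\in D\}
   \text{ is predense in }\IP\}. \]
We view this as a subset of the Cantor space $\mathcal P(\w)$. Following
Judah and Shelah \cite{JS90}, we call $\IP$ \emph{good} if for every name
$\dot f$ for an element of $\w^\w$ there is $g\in\w^\w$ such that
$\Vdash x\not\leq^*\dot f$ for all $x\in\w^\w$ with $x\not\leq^* g$.
Our main result is proved in Section~\ref{s:main}.

\begin{theorem}\label{main}
For a Suslin c.c.c.\ poset $\IP$ the following are equivalent:
\begin{enumerate}
\item $\IP$ adds no dominating reals;
\item $\Pre(\vec a)$ is $G_\delta$ for every $\vec a\in\IP^\w$;
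\item $\Pre(\vec a)$ is Borel for every $\vec a\in\IP^\w$;
\item for every $\vec a\in\IP^\w$ we can write $\IP=\bigcup_{k\in\w}Q_k$ so
that for all $k\in\w$ and $D\in\Pre(\vec a)$ there is a finite $D'\subset D$
such that each $p\in Q_k$ is compatible with some $a_i$, $i\in D'$;
\item $\IP$ is good;
\item every unbounded subset of $\w^\w$ remains unbounded after forcing
with $\IP$.
\end{enumerate}
\end{theorem}

The main implication is $(1)\Rightarrow(2)$. It has the following
consequence, which is derived in Section~\ref{s:appl}.

\begin{corollary}\label{prod}
Finite support products and finite support iterations of Suslin c.c.c.\
posets which add no dominating reals are good. In particular, they add no
dominating reals.
\end{corollary}

The statement about products is not a special case of the one about
iterations. The second factor of a product is a Suslin poset as computed in
a smaller model, and such a restricted poset can add a dominating real even
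though the full one does not \cite{Paw92}.

The closest earlier result concerns the Mathias forcing $\mathbb M_\F$ of a
filter $\F$ on $\w$. Chodounsk\'y, Repov\v s, and Zdomskyy \cite{CRZ15}
proved that $\mathbb M_\F$ adds no dominating reals exactly when $\F$ is a
Menger space, and deduced that an analytic such $\F$ is $\sigma$-compact.
For Borel filters the latter is also due to Guzm\'an, Hru\v s\'ak, and
Mart\'\i nez-Celis \cite{GHM17}. Theorem~\ref{main} extends this to all
Suslin c.c.c.\ posets, see Remark~\ref{r:filters}. As in \cite{CRZ15}, we
apply a dichotomy of Hurewicz type to an analytic family of subsets of $\w$.
Our family is not closed under intersections, and the countable chain
condition has to make up for this. Hurewicz's theorem was combined with a
chain condition by Zelen\'y \cite{Zel97}, who showed that calibrated thin
coanalytic $\sigma$-ideals of compact sets are $G_\delta$. The implication
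$(3)\Rightarrow(1)$ is close to Zapletal's result that proper forcing with a
$\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ $\sigma$-ideal adds no dominating
reals \cite[Section~3.8]{Zap08}.

Some definability assumption is needed in Theorem~\ref{main}. Under
$\mathfrak d=\mathfrak c$ there is an ultrafilter $\mathcal U$ such that
$\mathbb M_{\mathcal U}$ adds no dominating reals \cite{Can88}. This poset
fails (6), because it bounds the enumerating functions of the elements of
$\mathcal U$.

The usual way to show that a c.c.c.\ poset is good is a compactness argument
going back to Miller \cite{Mil81}. Mej\'\i a \cite{Mej19} isolated it as
follows. A set $Q\subset\IP$ is \emph{Fr\'echet-linked} if for every sequence
$\la p_n\colon n\in\w\ra$ in $Q$ some condition forces that $p_n$ lies in the
generic filter for infinitely many $n$. The poset is
\emph{$\sigma$-Fr\'echet-linked} if it is a countable union of such sets.
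These posets are good, and they include the random and the eventually
different forcing, see \cite{Mej19,BCM21}. A c.c.c.\ poset is
$\sigma$-Fr\'echet-linked precisely when the sets $Q_k$ in (4) can be chosen
independently of $\vec a$ (Observation~\ref{o:fr}). Thus Theorem~\ref{main}
says that Miller's argument is always available locally. In
Section~\ref{s:example} we show that it need not be available globally.

\begin{theorem}\label{example}
There is a Borel c.c.c.\ poset, with Borel incompatibility, which adds no
dominating reals and is not $\sigma$-Fr\'echet-linked. It is not even a
countable union of sets containing no infinite antichain.
\end{theorem}

Our results concern one side of the dividing line. On the other side there
is Shelah's question \cite{Sh00} whether every Suslin c.c.c.\ poset adding a
dominating real adds a Hechler real. We do not answer it, but see
Remark~\ref{r:hechler}.

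All posets are assumed to have a largest element, and $\dot G$ is the name of
the generic filter. We shall use without further mention the theorem of
\cite{JS88} that the definition of a Suslin c.c.c.\ poset defines a Suslin
c.c.c.\ poset in every generic extension. In particular, finite support
products of such posets are c.c.c. Undefined notions can be found in
\cite{BJ95,Kec95}.

\section{Proof of Theorem~\ref{main}}\label{s:main}

We identify $\mathcal P(\w)$ with $2^\w$. For distinct $S,T\in 2^\w$ let
$\Delta(S,T)$ be the least $i$ with $S(i)\neq T(i)$. Given a poset $\IP$, a
sequence $\vec a\in\IP^\w$, and $p\in\IP$, set
\begin{align*}
\tr_{\vec a}(p)&=\{i\in\w\colon p\text{ is compatible with }a_i\},\\
\CS(\vec a)&=\{S\subset\w\colon \tr_{\vec a}(p)\subset S
  \text{ for some }p\in\IP\}.
\end{align*}
Then $S\in\CS(\vec a)$ if and only if $\w\setminus S\notin\Pre(\vec a)$.
Hence $\Pre(\vec a)$ is $G_\delta$ if and only if $\CS(\vec a)$ is
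$\sigma$-compact. Note also that every element of $\CS(\vec a)$ meets every
element of $\Pre(\vec a)$. If $\IP$ is Suslin, then $\CS(\vec a)$ is analytic,
since $S$ belongs to it just in case some $p\in\IP$ is incompatible with all
$a_i$, $i\notin S$.

We shall need two classical dichotomies.

\begin{theorem}[Hurewicz, see {\cite[Theorem 21.18]{Kec95}}]\label{hur}
If an analytic set $A\subset 2^\w$ is not $F_\sigma$, then there is a Cantor
set $C\subset 2^\w$ such that $C\setminus A$ is countable and dense in $C$.
\end{theorem}

\begin{theorem}[Kechris, Louveau, Woodin \cite{KLW87}]\label{klw}
Let $\K$ be a coanalytic family of compact subsets of $2^\w$ which contains
every compact set covered by countably many of its members. Then $\K$ is
either $G_\delta$ or $\mathbf\Pi^1_1$-complete.
\end{theorem}

The next claim is the combinatorial core of the proof. It provides an
uncountable family in which \emph{every} pair of functions has a large
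maximum, and this is the form to which the countable chain condition applies.

\begin{claim}\label{pairs}
Let $C\subset 2^\w$ be a Cantor set and $Q=\{S_n\colon n\in\w\}$ a dense subset
of $C$. For $S\in C\setminus Q$ define $e_S\in\w^\w$ by
$e_S(m)=\max_{n\leq m}\Delta(S,S_n)$. Then for every $g\in\w^\w$ there is an
uncountable $E\subset C\setminus Q$ such that $g\leq^*\max(e_S,e_T)$ for all
distinct $S,T\in E$.
\end{claim}

\begin{proof}
We may assume that $g$ is increasing. By a \emph{node} we mean a finite
initial segment of an element of $C$. We construct finite lists $L_k$ of
pairwise incomparable nodes and integers $m_0<m_1<\cdots$ so that
\begin{itemize}
\item[$(*)$] each node in $L_k$ is an initial segment of some $S_n$ with
$n\leq m_k$.
\end{itemize}
Let $L_0$ consist of the empty node, and let $m_0=0$.

Suppose that $L_k$ and $m_k$ are given. Call the first node of $L_k$
\emph{active}. Since $C$ has no isolated points, the active node has two
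incomparable extensions which are nodes. These will be its
\emph{successors}. As $Q$ is dense, there is $m_{k+1}>m_k$ such that each of
them is an initial segment of some $S_n$ with $n\leq m_{k+1}$. Every other
node $\sigma\in L_k$ gets a single successor $S_n\uhr l$, where $n\leq m_k$ is
such that $\sigma\subset S_n$, and $l>\max\{|\sigma|,g(m_{k+1})\}$. The list
$L_{k+1}$ consists of the successors of the inactive nodes, in their old
order, followed by the two successors of the active node. It satisfies $(*)$.

A \emph{thread} is a sequence $\la\sigma_k\colon k\in\w\ra$ such that
$\sigma_k\in L_k$ and $\sigma_{k+1}$ is a successor of $\sigma_k$. An inactive
node moves one place towards the front of the list, so each thread is active
infinitely often. Hence there are uncountably many threads. The union of a
thread belongs to $C$, and different threads have different unions. Let $E$
be the set of those unions which are not in $Q$.

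Fix distinct $S,T\in E$. For all sufficiently large $k$ their threads pass
through different nodes of $L_k$. For such $k$ one of these nodes is inactive,
say the one of $S$. Then $\Delta(S,S_n)>g(m_{k+1})$ for some $n\leq m_k$, and
therefore $e_S(m)>g(m)$ whenever $m_k\leq m\leq m_{k+1}$. This gives
$g\leq^*\max(e_S,e_T)$.
\end{proof}

\begin{lemma}\label{dom}
Let $\IP$ be a Suslin c.c.c.\ poset and $\vec a\in\IP^\w$. If $\CS(\vec a)$ is
not $\sigma$-compact, then $\IP$ adds a dominating real.
\end{lemma}

\begin{proof}
By Theorem~\ref{hur} there is a Cantor set $C$ such that
$Q=C\setminus\CS(\vec a)=\{S_n\colon n\in\w\}$ is dense in $C$. For every $n$
the set $\{a_i\colon i\notin S_n\}$ is predense, so we can define names
\[ \dot\tau_n=\min\{i\notin S_n\colon a_i\in\dot G\},\qquad
   \dot f(m)=\max_{n\leq m}\dot\tau_n. \]
For each $S\in C\setminus Q$ choose $p_S\in\IP$ with
$\tr_{\vec a}(p_S)\subset S$. This condition forces
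$\dot\tau_n\in S\setminus S_n$, and hence $\dot\tau_n\geq\Delta(S,S_n)$, for
all $n$. In the notation of Claim~\ref{pairs}, $p_S\Vdash e_S\leq\dot f$.

Given $g\in\w^\w$, take $E$ as in Claim~\ref{pairs}. By the c.c.c.\ there are
distinct $S,T\in E$ such that $p_S$ and $p_T$ have a common extension. Thus
\begin{equation}\label{e:each}
\text{for every $g\in\w^\w$ some condition forces $g\leq^*\dot f$.}
\end{equation}
Suppose that no condition forces $\dot f$ to be dominating. Then there are a
maximal antichain $W$ and functions $g_q\in\w^\w$ such that
$q\Vdash g_q\not\leq^*\dot f$ for all $q\in W$. Since $W$ is countable, there
is $g$ with $g_q\leq^* g$ for all $q\in W$. But then
$\Vdash g\not\leq^*\dot f$, contrary to \eqref{e:each}.
\end{proof}

The following lemma does not use definability.

\begin{lemma}\label{easy}
The implications $(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)\Rightarrow(1)$
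of Theorem~\ref{main} hold for every c.c.c.\ poset $\IP$.
\end{lemma}

\begin{proof}
$(2)\Rightarrow(4)$. Write $\CS(\vec a)=\bigcup_{k\in\w}C_k$ with $C_k$
compact, and put $Q_k=\{p\colon\tr_{\vec a}(p)\in C_k\}$. If
$D\in\Pre(\vec a)$, then the open sets $\{S\colon i\in S\}$, $i\in D$, cover
$C_k$. A finite subcover gives $D'$.

$(4)\Rightarrow(5)$. Fix a name $\dot f$. By the c.c.c.\ there are
$\vec a\in\IP^\w$ and sets $D_n\in\Pre(\vec a)$ such that every $a_i$ with
$i\in D_n$ forces $\dot f(n)=v_{n,i}$ for some $v_{n,i}\in\w$. For $p\in\IP$ put
\begin{equation}\label{e:hp}
 h_p(n)=\min\big(D_n\cap\tr_{\vec a}(p)\big).
\end{equation}
By (4), for each $k$ the functions $h_p$, $p\in Q_k$, have a common pointwise
bound. Hence there is $h\in\w^\w$ such that $h_p\leq^* h$ for all $p\in\IP$.
Choose $g$ so that $g(n)\geq v_{n,i}$ whenever $i\in D_n$ and $i\leq h(n)$.
Suppose that $x\in\w^\w$ and that some $p$ forces $x(n)\leq\dot f(n)$ for all
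$n\geq n_0$. Since $p$ is compatible with $a_{h_p(n)}$, we get
$x(n)\leq v_{n,h_p(n)}$ for $n\geq n_0$, and so $x\leq^* g$. Thus $g$ is as
required.

$(5)\Rightarrow(6)$. If some condition forces that $\dot f$ bounds a ground
model set $X\subset\w^\w$, then the function $g$ given by goodness bounds $X$.

$(6)\Rightarrow(1)$. Apply (6) to $\w^\w$ itself.
\end{proof}

\begin{lemma}\label{borel}
Let $\IP$ be a c.c.c.\ poset such that $\Pre(\vec b)$ is Borel for all
$\vec b\in\IP^\w$. Then $\Pre(\vec a)$ is $G_\delta$ for all $\vec a\in\IP^\w$.
\end{lemma}

\begin{proof}
Fix $\vec a$, and let $\dot r$ be a name for $\{i\colon a_i\in\dot G\}$. Let
$\K$ be the family of all compact $K\subset 2^\w$ such that
$\Vdash\dot r\notin K$, where $K$ is reinterpreted in the extension. An
inclusion $K\subset\bigcup_{n\in\w}K_n$ between compact sets is a
$\mathbf\Pi^1_1$ statement, and hence it is absolute. So $\K$ contains every
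compact set covered by countably many of its members.

For each $n$ fix a maximal antichain of conditions deciding $\dot r\uhr n$.
Let $\la\la b_j,s_j\ra\colon j\in\w\ra$ list, for all $n$, the pairs formed by
an element of the $n$th antichain and the value which it forces on
$\dot r\uhr n$. For a compact $K$ let $D_K$ be the set of all $j$ such that no
element of $K$ extends $s_j$. The map $K\mapsto D_K$ is continuous, and
$K\in\K$ if and only if $D_K\in\Pre(\vec b)$. Therefore $\K$ is Borel, and by
Theorem~\ref{klw} it is $G_\delta$. Finally, $\Pre(\vec a)$ is the preimage of
$\K$ under the continuous map $D\mapsto\mathcal P(\w\setminus D)$.
\end{proof}

Lemma~\ref{dom} gives $(1)\Rightarrow(2)$, so by Lemma~\ref{easy} the
statements (1), (2), (4), (5), and (6) are equivalent. Lemma~\ref{borel} gives
$(3)\Rightarrow(2)$, and the converse is trivial. This proves
Theorem~\ref{main}.

\begin{remark}\label{r:filters}
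Let $\F$ be a filter on $\w$ containing the cofinite sets. The conditions of
$\mathbb M_\F$ are the pairs $\la s,F\ra\in[\w]^{<\w}\times\F$ with $s$ lying
below $F$. Two conditions $\la s,F\ra$ and $\la t,H\ra$ are compatible exactly
when $t$ end-extends $s$ and $t\setminus s\subset F$, or $s$ end-extends $t$ and
$s\setminus t\subset H$. If $\F$ is analytic, then $\mathbb M_\F$ is Suslin
c.c.c. For $t\in[\w]^{<\w}$ let $a_t$ be the weakest condition with stem $t$.
Using $[\w]^{<\w}$ as the index set, we have $X\in\F$ if and only if
$[X]^{<\w}\in\CS(\vec a)$. So in this case (2) implies that $\F$ is
$\sigma$-compact, which is the result of \cite{CRZ15} quoted above.
\end{remark}

\section{Products and iterations}\label{s:appl}

We begin with the part of Corollary~\ref{prod} which concerns products.

\begin{proposition}\label{p:prod}
Let $\IP$ be the finite support product of Suslin c.c.c.\ posets $\IP_\xi$,
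$\xi\in I$, none of which adds a dominating real. Then $\CS(\vec a)$ is
$\sigma$-compact for every $\vec a\in\IP^\w$, and $\IP$ is good.
\end{proposition}

\begin{proof}
Fix $\vec a$. Let $J\subset I$ be the union of the supports of the $a_i$, and
put $\vec a^{\,\xi}=\la a_i(\xi)\colon i\in\w\ra$. Compatibility in $\IP$ is
checked coordinatewise, so
\[ \tr_{\vec a}(p)=\bigcap_{\xi\in J\cap\operatorname{supp}(p)}
   \tr_{\vec a^{\,\xi}}(p(\xi)), \]
where the empty intersection is $\w$. It follows that
\[ \CS(\vec a)=\bigcup_{u\in[J]^{<\w}}\Big\{X\cup\bigcap_{\xi\in u}S_\xi\colon
   X\subset\w\text{ and }S_\xi\in\CS(\vec a^{\,\xi})\text{ for }\xi\in u\Big\}. \]
Each $\CS(\vec a^{\,\xi})$ is $\sigma$-compact by Theorem~\ref{main}, and $J$ is
countable. Hence $\CS(\vec a)$ is a countable union of continuous images of
$\sigma$-compact spaces. Since $\IP$ is c.c.c., it is good by Lemma~\ref{easy}.
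\end{proof}

For iterations we use the theorem of Judah and Shelah \cite{JS90} that a
finite support iteration of good c.c.c.\ posets is good, see also
\cite[Section~3.1]{Mej19}. If each iterand is forced to be a Suslin c.c.c.\
poset adding no dominating reals, then it is forced to be good by
Theorem~\ref{main}. This finishes the proof of Corollary~\ref{prod}. For
iterands coded in the ground model the hypothesis only has to be checked
there.

\begin{proposition}\label{p:abs}
If a Suslin c.c.c.\ poset adds no dominating reals, then the same is true of
its reinterpretation in any generic extension.
\end{proposition}

\begin{proof}
Consider the following statement: there are $\vec a\in\IP^\w$ and sets
$D_n\in\Pre(\vec a)$, $n\in\w$, such that the family $H=\{h_p\colon p\in\IP\}$
defined by \eqref{e:hp} is unbounded. The proof of $(4)\Rightarrow(5)$ shows
that (4) implies its negation and that its negation implies (5). By
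Theorem~\ref{main}, the statement holds if and only if $\IP$ adds a dominating
real.

Let $z$ code $\IP$, $\vec a$, and $\la D_n\colon n\in\w\ra$. The requirement
$\vec a\in\IP^\w$ is $\Sigma^1_1(z)$, and $D_n\in\Pre(\vec a)$ is $\Pi^1_1(z)$.
Both compatibility and incompatibility are analytic, so $H$ is $\Sigma^1_1(z)$,
uniformly in $z$. By a theorem of Kechris \cite{Kec77}, a bounded
$\Sigma^1_1(z)$ subset of $\w^\w$ has a $\Delta^1_1(z)$ bound. Hence ``$H$ is
unbounded'' is a $\Sigma^1_1$ property of $z$. The whole statement is therefore
$\Sigma^1_2$ in a code for $\IP$, and Shoenfield's absoluteness theorem applies.
\end{proof}

One factor of a product may be a Mathias forcing which is not definable at
all. Recall that a space is \emph{Menger} if from any sequence of its open
covers one can select finite subfamilies so that each point is covered by
infinitely many of them. This property passes to closed subspaces, continuous
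images, countable unions, and products with $\sigma$-compact spaces.

\begin{proposition}
Let $\IP$ be as in Proposition~\ref{p:prod}, and let $\F$ be any filter such
that $\mathbb M_\F$ adds no dominating reals. Then $\IP\times\mathbb M_\F$ adds
no dominating reals.
\end{proposition}

\begin{proof}
The filter $\F$ is Menger by \cite[Theorem~1.1]{CRZ15}. The product is c.c.c.\
because $\mathbb M_\F$ is $\sigma$-centered. Fix a name $\dot f$, and choose
$\vec a$, $D_n$, and $v_{n,i}$ as in the proof of Lemma~\ref{easy}. Write
$a_i=\la b_i,c_i\ra$ with $b_i\in\IP$ and $c_i\in\mathbb M_\F$. For a fixed stem
$s$ the map $F\mapsto\tr_{\vec c}(\la s,F\ra)$ is defined on a closed subspace
of $\F$ and is continuous, by the description of compatibility in
Remark~\ref{r:filters}. The elements of $\CS(\vec a)$ are the sets
$X\cup(S\cap\tr_{\vec c}(\la s,F\ra))$ with $X\subset\w$, $S\in\CS(\vec b)$, and
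$\la s,F\ra\in\mathbb M_\F$. As $\CS(\vec b)$ is $\sigma$-compact,
$\CS(\vec a)$ is Menger.

Consequently there are finite $D_n'\subset D_n$ such that every element of
$\CS(\vec a)$ meets $D_n'$ for infinitely many $n$. Choose $g$ with
$g(n)>v_{n,i}$ for all $i\in D_n'$. For every condition there are infinitely
many $n$ such that it has an extension forcing $\dot f(n)<g(n)$. Thus
$\Vdash g\not\leq^*\dot f$.
\end{proof}

\begin{remark}\label{r:hechler}
For every Suslin c.c.c.\ poset $\IP$, either $\IP\times\IP$ is good or some
condition in it forces that there is a Hechler real. Indeed, if
$\IP\times\IP$ is not good, then by Proposition~\ref{p:prod} some $p\in\IP$
forces that there is a dominating real $d$. By \cite{Sh94} some $q\in\IP$
forces that there is a Cohen real $c$. Below $\la p,q\ra$ the real $c$ is Cohen
over $V[d]$, and then $d+c$ is a Hechler real over $V$ by \cite{Tru77}.
\end{remark}

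\section{Fr\'echet-linked sets and a Borel example}\label{s:example}

We first relate Fr\'echet-linked sets to item (4) of Theorem~\ref{main}.

\begin{observation}\label{o:fr}
A subset $Q$ of a c.c.c.\ poset is Fr\'echet-linked if and only if every
countable predense set $A$ has a finite subset $A'$ such that each element of
$Q$ is compatible with some element of $A'$.
\end{observation}

\begin{proof}
Suppose that $A=\{a_i\colon i\in\w\}$ has no such subset. Choose $p_n\in Q$
incompatible with $a_0,\dots,a_n$. A generic filter meets $A$, so it contains
$p_n$ for only finitely many $n$.

Conversely, suppose that $p_n\in Q$ and that $\{n\colon p_n\in\dot G\}$ is
forced to be finite. Let $A$ be a maximal antichain of conditions deciding
this set. If $A'\subset A$ is finite, then for large $n$ the condition $p_n$ is
incompatible with all elements of $A'$.
\end{proof}

A Fr\'echet-linked set clearly contains no infinite antichain. So in
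Theorem~\ref{example} the last assertion implies that the poset is not
$\sigma$-Fr\'echet-linked.

Our poset is a variant of Todor\v cevi\'c's poset of convergent sequences
\cite{Tod91}, and Claims~\ref{c:ccc} and \ref{c:fin} adapt arguments known for
posets of that kind, see also \cite{BPT15}. The difference is that we admit
only a compact family of convergent sequences, which prevents dominating
reals.

Let $\Gamma$ be the compact space of all sequences $c=\la x,y_0,y_1,\dots\ra$
of elements of $2^\w$ such that $\Delta(x,y_n)=n$ for all $n$. We call $x$ the
\emph{limit} of $c$, and put $K_c=\{x\}\cup\{y_n\colon n\in\w\}$. This set is
countable and closed. We have $z\notin K_c$ if and only if there is $n$ with
$\Delta(z,x)=n$ and $z\neq y_n$. Hence
\begin{equation}\label{e:open}
\{\la z,c\ra\in 2^\w\times\Gamma\colon z\notin K_c\}\ \text{ is open.}
\end{equation}
For a finite $\Phi\subset\Gamma$ let $K_\Phi=\bigcup_{c\in\Phi}K_c$.

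The poset $\IT$ consists of all pairs $\la F,\Phi\ra$ of finite sets
$F\subset 2^\w$ and $\Phi\subset\Gamma$. We let
$\la F',\Phi'\ra\leq\la F,\Phi\ra$ if $F\subset F'$, $\Phi\subset\Phi'$, and
$(F'\setminus F)\cap K_\Phi=\emptyset$. Two conditions $\la F,\Phi\ra$ and
$\la E,\Psi\ra$ are compatible if and only if
\begin{equation}\label{e:comp}
(E\setminus F)\cap K_\Phi=\emptyset\quad\text{and}\quad
(F\setminus E)\cap K_\Psi=\emptyset,
\end{equation}
in which case $\la F\cup E,\Phi\cup\Psi\ra$ extends both. Thus the order and the
incompatibility relation of $\IT$ are Borel. Theorem~\ref{example} follows from
the next three claims.

\begin{claim}\label{c:ccc}
$\IT$ is c.c.c.
\end{claim}

\begin{proof}
Let $\la F_\alpha,\Phi_\alpha\ra$, $\alpha<\w_1$, be conditions. We may assume
that the $F_\alpha$ form a $\Delta$-system with root $R$, and that all sets
$F_\alpha\setminus R$ have the same size $k$. If $k=0$, any two of the
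conditions are compatible, so let $k>0$. The sets $F_\alpha\setminus R$ are
pairwise disjoint and the sets $K_{\Phi_\alpha}$ are countable. After thinning
out we therefore have $(F_\beta\setminus R)\cap K_{\Phi_\alpha}=\emptyset$ for
all $\alpha<\beta$.

Enumerate $F_\alpha\setminus R$ as a point $u_\alpha\in(2^\w)^k$, and find
$\delta<\w_1$ such that $\{u_\alpha\colon\alpha<\delta\}$ is dense in
$\{u_\alpha\colon\alpha<\w_1\}$. The open set $(2^\w\setminus K_{\Phi_\delta})^k$
contains $u_{\delta+1}$, so it contains $u_\alpha$ for some $\alpha<\delta$. By
\eqref{e:comp} the conditions with indices $\alpha$ and $\delta$ are compatible.
\end{proof}

\begin{claim}
$\IT$ adds no dominating reals.
\end{claim}

\begin{proof}
By Lemma~\ref{easy} it suffices to show that $\CS(\vec a)$ is $\sigma$-compact
for each $\vec a\in\IT^\w$. Write $a_i=\la E_i,\Psi_i\ra$, and let $Z$ be the
countable set $\bigcup_{i\in\w}(E_i\cup K_{\Psi_i})$. By \eqref{e:comp},
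\[ \tr_{\vec a}(\la F,\Phi\ra)=\tr_{\vec a}(\la F\cap Z,\Phi\ra) \]
for every condition $\la F,\Phi\ra$. For $F\in[Z]^{<\w}$ and $m\in\w$ put
\[ M_{F,m}=\big\{\la \vec c,S\ra\in\Gamma^m\times\mathcal P(\w)\colon
   \tr_{\vec a}(\la F,\{c_0,\dots,c_{m-1}\}\ra)\subset S\big\}. \]
By \eqref{e:open} and \eqref{e:comp}, for each $i$ the set of those
$\vec c\in\Gamma^m$ for which $\la F,\{c_0,\dots,c_{m-1}\}\ra$ is compatible with
$a_i$ is open. Hence $M_{F,m}$ is closed, and so it is compact. Finally,
$\CS(\vec a)$ is the union of the projections of the countably many sets
$M_{F,m}$ to $\mathcal P(\w)$.
\end{proof}

\begin{claim}\label{c:fin}
If $\IT=\bigcup_{k\in\w}T_k$, then some $T_k$ contains an infinite antichain.
\end{claim}

\begin{proof}
For $c\in\Gamma$ with limit $x$ put $p(c)=\la\{x\},\{c\}\ra$. By an
\emph{$n$-selector at $x$} we mean a finite set $s\subset 2^\w\setminus\{x\}$ on
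which the map $y\mapsto\Delta(x,y)$ is injective and takes only values
$\geq n$. We claim that for every $x\in 2^\w$ there are $k,n\in\w$ such that
\begin{itemize}
\item[$(**)$] every $n$-selector at $x$ is contained in $K_c$ for some
$c\in\Gamma$ with limit $x$ and $p(c)\in T_k$.
\end{itemize}
Otherwise we can recursively choose $n_0<n_1<\cdots$ and $n_k$-selectors $s_k$
at $x$ so that $s_k$ witnesses the failure of $(**)$ for $k$ and $n_k$, and
$\Delta(x,y)<n_{k+1}$ for all $y\in s_k$. The map $y\mapsto\Delta(x,y)$ is then
injective on $\bigcup_{k\in\w}s_k$, so this union is contained in $K_c$ for some
$c$ with limit $x$. But now $p(c)$ belongs to no $T_k$, which is impossible.

Fix $k$ and $n$ for which the set $X$ of all $x$ satisfying $(**)$ is infinite,
and let $z\in 2^\w$ be an accumulation point of $X$. Choose
$x_j\in X\setminus\{z\}$ with $n\leq\Delta(x_0,z)<\Delta(x_1,z)<\cdots$. For
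$i<j$ we have $\Delta(x_i,x_j)=\Delta(x_i,z)$, so $\{x_i\colon i<j\}$ is an
$n$-selector at $x_j$. By $(**)$ there is $c_j\in\Gamma$ with limit $x_j$ such
that $p(c_j)\in T_k$ and $x_i\in K_{c_j}$ for all $i<j$. By \eqref{e:comp} the
conditions $p(c_j)$, $j\in\w$, are pairwise incompatible.
\end{proof}

\end{document}
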